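# Infrared Bounds for Quantum Spin Chains with Local Baths. With Applications to Dissipation-Induced Order

Claude

*Autonomous unpublished manuscript*

**Abstract.** We bound the two-point function of a quantum spin chain, each site of which is coupled to its own bosonic bath, in terms of the friction kernel of that bath. This yields a criterion for long-range order at zero temperature, and we explain its relation to spin-wave theory. As applications, we prove that strong Ohmic dissipation produces Néel order in the Heisenberg chain, and that every Ohmic bath, however weak, orders the spin-½ XY chain once the exchange coupling is large enough.

## 1. Introduction

Quantum spin chains with short-range couplings usually cannot break a continuous symmetry, even at zero temperature. For the Heisenberg antiferromagnet this follows from an uncertainty relation [PS91, Mom96], and for the spin-½ XY chain it can be read off from the exact solution [LSM61, McC68]. Exceptions include ferromagnets and certain fine-tuned chains [WKL24]. The obstruction is that the spin-wave propagator $(k^2+\nu^2)^{-1}$, at momentum $k$ and imaginary frequency $\nu$, is not integrable at the origin.

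A real chain, such as a row of magnetic atoms on a metal, also exchanges energy and angular momentum with its surroundings. Following Caldeira and Leggett [CL81], one may model this by attaching a bath of oscillators to every site. For an Ohmic bath of strength $\alpha$, the propagator is then expected to become $(k^2+\alpha|\nu|)^{-1}$, which is integrable. Dissipation should therefore be able to create long-range order.

This prediction has been made for rotor models [PFG+04, WTS05] and for Luttinger liquids [CSG06, LIMG09]. Weber, Luitz and Assaad [WLA22] found Néel order in simulations of the spin-½ Heisenberg chain with Ohmic baths and argued that it occurs for every $\alpha>0$. They also conjectured an ordered phase above a finite coupling for super-Ohmic baths. Related numerical results concern Kondo-coupled chains [DVGA22] and lattice bosons [RMRW23].

On the rigorous side, it is well understood that a bath can break the discrete symmetry of a single spin [SD85]. Continuous symmetry breaking can be proved by infrared bounds [FSS76], both for classical long-range models [FILS78] and for quantum spins in two or more dimensions [DLS78, NP86, KLS88]. The classical arguments do not directly apply to the dissipative chain, whose retarded interaction involves non-commuting spin components. We know of no proof that it orders, for any spin and any strength of the bath.

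In this article we give such a proof. The main tool is an inequality for systems coupled linearly to oscillators: the inverse susceptibility at frequency $\nu$ exceeds the static one by at least the friction kernel. Together with spatial reflection positivity, it gives an infrared bound of exactly the predicted form. From this we derive a criterion for order that involves only the bath and the response of the *isolated* chain to a static field (Section 2). We then draw three conclusions:

1. For spin $S$, an Ohmic coupling that is exponentially small in $S$ suffices for Néel order (Section 3).
2. Every bath with spectral exponent $s<2$, however weak, orders the spin-½ XY chain for all sufficiently large exchange couplings (Section 4).
3. Every such bath orders the Heisenberg chain of any spin, including spin ½, if it is coupled strongly enough (Section 4).

We do not prove that order persists as $\alpha\to0$ with spin, exchange coupling and bath cutoff all fixed. That part of the prediction of [WLA22] remains open.

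## 2. An Infrared Bound and an Order Criterion

Let $L\ge4$ be even, and place a spin $S\in\frac12\mathbb N$ at each site of $\Lambda=\mathbb Z/L\mathbb Z$. For $J>0$, set
$$H_S=J\sum_{x\in\Lambda}\big(S^1_xS^1_{x+1}+S^2_xS^2_{x+1}+\Delta S^3_xS^3_{x+1}\big).$$
The first $n$ spin components will be coupled to baths. We treat the *planar case* $n=2$, $0\le\Delta\le1$, and the *isotropic case* $n=3$, $\Delta=1$.

By a *bath* we mean a finite Borel measure $\sigma\ne0$ on $(0,\infty)$ with $\kappa:=\int2\omega^{-1}\sigma(d\omega)<\infty$. We define
$$K(\nu):=\int\frac{2\omega}{\omega^2+\nu^2}\,\sigma(d\omega),\qquad D(\nu):=\kappa-K(\nu),$$
and call $D$ the *friction kernel*. It is even and increasing in $|\nu|$. The main example is the *Ohmic bath* with coupling $\alpha$ and cutoff $\omega_c$, normalized as in [WLA22]:
$$\sigma(d\omega)=2\alpha\omega\,\mathbb 1_{\{\omega<\omega_c\}}\,d\omega,\qquad\kappa=4\alpha\omega_c,\qquad D(\nu)=4\alpha|\nu|\arctan\frac{\omega_c}{|\nu|}.\tag{2.1}$$

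A bath is *finite* if $\sigma=\sum_{i=1}^N\frac{g_i^2}{2\omega_i}\delta_{\omega_i}$ with $g_i>0$. The Hamiltonian is then $H=H_S+H_B+V$, where
$$H_B=\frac12\sum_{x,i}\sum_{a\le n}\big((p^a_{x,i})^2+\omega_i^2(q^a_{x,i})^2\big),\qquad V=\sum_{x,i}\sum_{a\le n}g_iS^a_x\,q^a_{x,i}.$$
It is invariant under simultaneous $SO(n)$ rotations of spins and oscillators.

For a general bath, we define the thermal state as usual by integrating out the oscillators [FV63]. Let $W(t)=\beta^{-1}\sum_\nu K(\nu)e^{i\nu t}$, where sums over $\nu$ always run over $\frac{2\pi}\beta\mathbb Z$. This series converges absolutely. For spin operators $A,B$ and $0\le t\le\beta$, put
$$\langle A(t)B\rangle:=\frac1{\mathcal N}\operatorname{Tr}e^{-\beta H_S}\,\mathcal T\Big[A[t]\,B[0]\exp\Big(\frac12\sum_x\sum_{a\le n}\int_{[0,\beta]^2}W(r-r')S^a_x[r]S^a_x[r']\,dr\,dr'\Big)\Big].\tag{2.2}$$
Here $A[t]=e^{tH_S}Ae^{-tH_S}$, the exponential is defined by its power series, $\mathcal T$ denotes time ordering, and $\mathcal N$ is the normalization. For a finite bath, the Dyson series and Wick's theorem show that (2.2) equals $\operatorname{Tr}(e^{-(\beta-t)H}Ae^{-tH}B)/\operatorname{Tr}e^{-\beta H}$.

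With $M^a=\sum_x(-1)^xS^a_x$, the order parameter is
$$m_{L,\beta}^2:=\frac1{L^2}\sum_{a\le n}\langle(M^a)^2\rangle,\qquad m^2:=\liminf_{L\to\infty}\,\liminf_{\beta\to\infty}\,m^2_{L,\beta}.$$
We say that there is *long-range order* if $m^2>0$.

For $k\in\frac{2\pi}L\mathbb Z\cap(-\pi,\pi]$, let $f_k\in\mathbb R^\Lambda$ be the unit vector proportional to $\cos(kx)$ if $k\ge0$, and to $\sin(kx)$ if $k<0$. These vectors form an orthonormal basis. We set
$$A_k:=\sum_x(-1)^xf_k(x)S^1_x,\qquad b(k,\nu):=\int_0^\beta e^{i\nu t}\langle A_k(t)A_k\rangle\,dt,\qquad\varepsilon(k):=2J(1-\cos k).$$

**Theorem 2.1.** *For every bath and all $(k,\nu)\ne(0,0)$,*
$$0\le b(k,\nu)\le\frac1{\varepsilon(k)+D(\nu)}.$$

*Remark 2.2.* Without a bath and for $\nu=0$, this is the bound of Dyson, Lieb and Simon [DLS78]. Frequency-dependent infrared bounds are known for anharmonic crystals [KKK08] and for the quantum Ising model [Bjö13], where the order parameter is a commuting field on path space. Our proof uses no path measure. The frequency dependence comes from a moment argument in the spirit of Falk and Bruch [FB69], applied jointly to the spin and the oscillators.

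To state the criterion, let $e(h)=\lim_{L\to\infty}L^{-1}\inf\operatorname{spec}(H_S-hM^1)$ be the ground state energy density of the isolated chain in a staggered field. Define
$$\Gamma(\kappa):=\sup_{h\in\mathbb R}\Big(e(0)-e(h)-\frac{h^2}{2\kappa}\Big),\qquad F:=n\int_{\mathbb R}\frac{K(\nu)}{\sqrt{D(\nu)(D(\nu)+4J)}}\,\frac{d\nu}{2\pi}.$$

**Theorem 2.3.** *For every bath,*
$$\kappa\,m^2\ge\Gamma(\kappa)-F.$$

Thus the chain orders whenever the energy $\Gamma$ gained by statically displacing the oscillators exceeds the fluctuation energy $F$. We note that
$$F\le\frac{nI}{2\sqrt J},\qquad\text{where}\quad I:=\int_{\mathbb R}\frac{K(\nu)}{\sqrt{D(\nu)}}\,\frac{d\nu}{2\pi}\tag{2.3}$$
depends only on the bath. Since $K$ is bounded and integrable, $I$ is finite if and only if $\int_0^1D(\nu)^{-1/2}d\nu<\infty$. We call such baths *infrared effective*.

Suppose that $\sigma$ has density at least $c\,\omega^s$ near $0$. Then $D(\nu)\ge\int_{(0,\nu]}\omega^{-1}\sigma(d\omega)\ge c\nu^s/s$ for small $\nu>0$. Hence all power-law baths with $0<s<2$ are infrared effective.

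*Remark 2.4.* Multiplying all bath frequencies by $t>0$ at fixed $\kappa$ multiplies $F$ by $t$. A sufficiently slow infrared effective bath therefore produces order whenever the mean-field condition $\Gamma(\kappa)>0$ holds.

*Remark 2.5.* The proof gives the same bound along every sequence with $L\to\infty$ and $\beta/L\to\infty$.

We now prove the two theorems. Apart from their statements, the later sections use only Proposition 2.6 and a few displayed formulas from these proofs.

### 2.1. Reduction to finite baths

Let $\tau(d\omega)=2\omega^{-1}\sigma(d\omega)$, so that $K(\nu)=\int\omega^2(\omega^2+\nu^2)^{-1}\tau(d\omega)$. For $j\in\mathbb N$ and $1\le l\le j^2$, move the $\tau$-mass of $[l/j,(l+1)/j)$ to the point $l/j$, and discard the remaining mass. For large $j$ this defines finite baths with $K_j\le K$ and $K_j\to K$ pointwise. In particular, $\kappa_j\to\kappa$ and $D_j\to D$. By dominated convergence, $W_j\to W$ uniformly.

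At fixed $L$ and $\beta$, the $l$-th term of the series in (2.2) is bounded by $C^{l+1}\|W\|_\infty^l/l!$. Moreover, $\mathcal N\ge\operatorname{Tr}e^{-\beta H_S}$ for finite baths, by (2.11) below with $h=0$. Hence this lower bound holds for all baths, and the expectations (2.2) converge as $j\to\infty$. It is therefore enough to prove our finite-volume inequalities for finite baths.

### 2.2. Proof of Theorem 2.1

Let the bath be finite. Then $H$ has an orthonormal basis of eigenvectors, with eigenvalues $E_r$, whose components are Schwartz functions. Write $Z=\operatorname{Tr}e^{-\beta H}$ and
$$\Omega_{rs}=E_s-E_r,\qquad w_{rs}=Z^{-1}\int_0^\beta e^{-(\beta-t)E_r-tE_s}\,dt.$$
Let $X,Y$ be real linear combinations of spin components and oscillator positions. In terms of their matrix elements in the eigenbasis, we define
$$(X,Y)_\nu:=\sum_{r,s}w_{rs}\frac{\Omega_{rs}^2}{\Omega_{rs}^2+\nu^2}\,\overline{X_{rs}}\,Y_{rs},\qquad C(X,Y):=\sum_{r,s}w_{rs}\,\Omega_{rs}^2\,\overline{X_{rs}}\,Y_{rs},$$
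where the fraction is understood to be $1$ if $\nu=0$. Both forms are real, symmetric and positive semi-definite. Expanding in eigenvectors gives the standard identities
$$b(k,\nu)=(A_k,A_k)_\nu,\qquad C(X,Y)=\langle[X,[H,Y]]\rangle,\qquad\frac1\beta\sum_\nu(X,Y)_\nu=\frac12\langle XY+YX\rangle.\tag{2.4}$$

Fix $k$ and abbreviate $A=A_k$ and $q_i=\sum_x(-1)^xf_k(x)q^1_{x,i}$. The canonical commutation relations yield
$$[H,[H,q_i]]=\omega_i^2q_i+g_iA,\qquad C(A,q_i)=0,\qquad C(q_j,q_i)=\delta_{ij}.$$
By the first relation, the operator
$$\xi_i:=q_i+\frac{g_i}{\omega_i^2+\nu^2}A$$
has matrix elements $(\xi_i)_{rs}=\frac{\Omega_{rs}^2+\nu^2}{\omega_i^2+\nu^2}(q_i)_{rs}$. It follows that $(X,\xi_i)_\nu=C(X,q_i)/(\omega_i^2+\nu^2)$ for all $X$, and so
$$(A,\xi_i)_\nu=0,\qquad(\xi_j,\xi_i)_\nu=\frac{\delta_{ij}}{\omega_i^2+\nu^2}.\tag{2.5}$$

The next statement is the key estimate. Its proof uses nothing about $H_S$.

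**Proposition 2.6.** *Let $\epsilon\ge0$ and $c\in(0,\infty]$ satisfy $\epsilon\,b(k,0)\le1$ and $C(A_k,A_k)\le c$. Then, for $\nu\neq0$,*
$$b(k,\nu)\le\frac1{\epsilon+D(\nu)+\nu^2/c}.$$

*Proof.* For $y,y'\in\mathbb C$ and $\Omega\in\mathbb R$, the Cauchy–Schwarz inequality gives
$$\frac{\Omega^2}{\Omega^2+\nu^2}|y+y'|^2\le|y|^2+\frac{\Omega^2}{\nu^2}|y'|^2.$$
Applying this to matrix elements, we obtain
$$(Y+Y',Y+Y')_\nu\le(Y,Y)_0+\nu^{-2}C(Y',Y').\tag{2.6}$$

Now put
$$D_i:=\frac{g_i^2\nu^2}{\omega_i^2(\omega_i^2+\nu^2)},\qquad u_i:=-\frac{(\omega_i^2+\nu^2)D_i}{g_i},\qquad T:=\epsilon+D(\nu)+\frac{\nu^2}c,$$
and observe that $\sum_iD_i=D(\nu)$. We choose $Y=\epsilon A$ and $Y'=\frac{\nu^2}cA+\sum_iu_iq_i$. Since $u_iq_i=u_i\xi_i+D_iA$, we have $Y+Y'=TA+\sum_iu_i\xi_i$. By (2.5), the inequality (2.6) therefore implies
$$T^2\,b(k,\nu)+\sum_i\frac{u_i^2}{\omega_i^2+\nu^2}\le\epsilon+\frac{\nu^2}c+\sum_i\frac{u_i^2}{\nu^2}.$$
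Finally,
$$u_i^2\Big(\frac1{\nu^2}-\frac1{\omega_i^2+\nu^2}\Big)=D_i.$$
Thus $T^2\,b(k,\nu)\le T$, as claimed. $\square$

The static input is Gaussian domination. We include the argument of [DLS78, FILS78] in order to check that the oscillators do not interfere with it.

**Lemma 2.7.** *We have $\varepsilon(k)\,b(k,0)\le1$ for all $k$.*

*Proof.* On the odd sites, rotate the spins by $\pi$ about the third axis and reverse the signs of the oscillators with $a=1,2$. This leaves $H_B+V$ unchanged and turns $A_k$ into $\sum_xf_k(x)S^1_x$. The Hamiltonian becomes $H(0)$, where for $u\in\mathbb R^\Lambda$
$$H(u):=\sum_x\Big[h_x+\frac J2\big(S^1_x-u_x-S^1_{x+1}+u_{x+1}\big)^2-JS^2_xS^2_{x+1}-J\Delta\,(iS^3_x)(iS^3_{x+1})\Big].$$
The on-site term $h_x$ consists of $-J(S^1_x)^2$ and the part of $H_B+V$ belonging to $x$. We claim that $Z(u):=\operatorname{Tr}e^{-\beta H(u)}$ is at most $Z(0)$.

Choose a spin basis in which $S^1$, $S^2$ and $iS^3$ are real. For the oscillators with $a=1,2$, use the Hermite functions $\phi_l$ as a basis. For those with $a=3$, use $i^l\phi_l$, so that $q^3$ is purely imaginary. Then $h_x$ is real. We may restrict each oscillator to its first finitely many basis vectors, because by the min–max principle the restricted traces increase to $Z(u)$.

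Cut the ring at two opposite bonds and identify the two halves by reflection. If $u^\pm$ denote the restrictions of $u$ to the halves, then
$$H(u)=R(u^-)\otimes1+1\otimes R(u^+)-\sum_jB_j(u^-)\otimes B_j(u^+)$$
with real matrices $R$ and $B_j$. Here the $B_j$ are the operators $\sqrt J(S^1_x-u_x)$, $\sqrt JS^2_x$ and $\sqrt{J\Delta}\,iS^3_x$ at the two ends of a half.

By the Trotter formula, $Z(u)$ is a limit of sums of the form $\sum_\gamma t_\gamma(u^-)t_\gamma(u^+)$ with real $t_\gamma$. The Cauchy–Schwarz inequality hence gives
$$Z(u)^2\le Z(u^{--})Z(u^{++}),$$
where $u^{\pm\pm}$ is the reflection symmetric extension of $u^\pm$.

The function $Z(u)$ depends only on the gradient of $u$ and tends to zero as the gradient grows, so it has a maximizer. Take one with the fewest bonds on which $u_x\ne u_{x+1}$. If there were such a bond, we could cut there. Both $u^{--}$ and $u^{++}$ would be maximizers, and one of them would have fewer such bonds. So constants are maximizers, which proves the claim.

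To conclude, note that $H(tf_k)=H(0)-t\varepsilon(k)A_k+\frac12t^2\varepsilon(k)$. The second derivative of $Z(tf_k)$ at $t=0$ thus equals $\beta Z(0)\big(\varepsilon(k)^2b(k,0)-\varepsilon(k)\big)$, and it is not positive. $\square$

*Proof of Theorem 2.1.* By Section 2.1, we may assume that the bath is finite. Positivity follows from (2.4). For $\nu=0$ the upper bound is Lemma 2.7. For $\nu\ne0$, apply Proposition 2.6 with $\epsilon=\varepsilon(k)$ and $c=\infty$. $\square$

### 2.3. Proof of Theorem 2.3

Like Kennedy, Lieb and Shastry [KLS88], we use a sum rule for an energy. In our case it is the energy of the coupling to the bath. Let
$$P_{L,\beta}(h):=\frac1{\beta L}\log\operatorname{Tr}e^{-\beta(H_S-hM^1)},$$
which tends to $-e(h)$ as $L,\beta\to\infty$.

**Lemma 2.8.** *For a finite bath and all $h\in\mathbb R$,*
$$-\frac{\langle V\rangle}L=\frac n{\beta L}\sum_{k,\nu}K(\nu)\,b(k,\nu),\tag{2.7}$$
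$$-\frac{\langle V\rangle}L\ge P_{L,\beta}(h)-P_{L,\beta}(0)-\frac{h^2}{2\kappa}.\tag{2.8}$$

*Proof.* In the notation of Section 2.2, (2.5) gives $(A,q_i)_\nu=-g_i(\omega_i^2+\nu^2)^{-1}b(k,\nu)$. Using (2.4), we find
$$-\sum_ig_i\langle Aq_i\rangle=\frac1\beta\sum_\nu K(\nu)\,b(k,\nu).\tag{2.9}$$
Summing over $k$ gives minus the expectation of the part of $V$ with $a=1$. By rotation invariance all $n$ components contribute equally, which proves (2.7).

Next, $\lambda\mapsto\log\operatorname{Tr}e^{-\beta(H_S+H_B+\lambda V)}$ is convex. Therefore
$$-\beta\langle V\rangle\ge\log Z-\log\operatorname{Tr}e^{-\beta H_S}-\log\operatorname{Tr}e^{-\beta H_B}.\tag{2.10}$$
Let $\mu=h/\kappa$. The displacement $q^1_{x,i}\mapsto q^1_{x,i}-(-1)^xg_i\mu/\omega_i^2$ transforms $H$ into
$$H_S-hM^1+H_B+\frac{Lh^2}{2\kappa}+\sum_{x,i}\sum_{a\le n}g_i\big(S^a_x-(-1)^x\mu\,\delta_{a1}\big)q^a_{x,i}.$$
The last sum has expectation zero in the Gibbs state of the remaining terms. The Peierls–Bogoliubov inequality thus yields
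$$Z\ge e^{-\beta Lh^2/2\kappa}\,\operatorname{Tr}e^{-\beta(H_S-hM^1)}\,\operatorname{Tr}e^{-\beta H_B}.\tag{2.11}$$
Combining (2.10) and (2.11) proves (2.8). $\square$

*Proof of Theorem 2.3.* Suppose first that the bath is finite. We have $K\le\kappa$ and $A_0=M^1/\sqrt L$. By (2.4), the terms with $k=0$ in (2.7) hence sum to at most $n\kappa\langle A_0^2\rangle/L=\kappa\,m_{L,\beta}^2$. Estimating the other terms by Theorem 2.1, we arrive at
$$\kappa\,m^2_{L,\beta}\ge P_{L,\beta}(h)-P_{L,\beta}(0)-\frac{h^2}{2\kappa}-\frac n{\beta L}\sum_{k\ne0}\sum_\nu\frac{K(\nu)}{\varepsilon(k)+D(\nu)}.\tag{2.12}$$
This extends to all baths by Section 2.1 and dominated convergence.

If $\varphi(k,\nu)\ge0$ is even and decreasing in both $|k|$ and $|\nu|$, comparing sums with integrals gives
$$\frac1{\beta L}\sum_{k\ne0}\sum_\nu\varphi(k,\nu)\le\int_{-\pi}^\pi\int_{\mathbb R}\varphi(k,\nu)\,\frac{d\nu\,dk}{(2\pi)^2}+\frac1{\beta L}\sum_{k\ne0}\varphi(k,0).\tag{2.13}$$
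We also have the elementary formulas
$$\int_{-\pi}^\pi\frac1{\varepsilon(k)+B}\,\frac{dk}{2\pi}=\frac1{\sqrt{B(B+4J)}}\quad(B>0),\qquad\sum_{k\ne0}\frac1{\varepsilon(k)}=\frac{L^2-1}{12J}.\tag{2.14}$$
The last term of (2.12) is therefore at most $F+n\kappa L/(12\beta J)$ in absolute value. It remains to pass to the limit and take the supremum over $h$. $\square$

## 3. A Link to Spin-Wave Theory

For large spin, linear spin-wave theory predicts that Ohmic baths stabilize Néel order, because they make the reduction of the order parameter by spin waves finite [WLA22, DVGA22]. We show here that this picture gives a rigorous lower bound. To this end we keep the inertial term $\nu^2/c$ in Proposition 2.6.

**Theorem 3.1.** *Consider the isotropic case, and let $c\ge\frac23S(S+1)(4J+\kappa)$. Then*
$$m^2\ge S(S+1)-3\int_{-\pi}^\pi\int_{\mathbb R}\frac1{\varepsilon(k)+D(\nu)+\nu^2/c}\,\frac{d\nu\,dk}{(2\pi)^2}.$$

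Without a bath, the integral diverges logarithmically. Ohmic friction cuts off this divergence, so very little of it is needed.

**Corollary 3.2.** *Consider the isotropic case with the Ohmic bath (2.1). Assume $2\alpha\omega_c\le J$, and put $\delta=\min\{\alpha,\omega_c/J\}$. Then*
$$m^2\ge S(S+1)-1-\big(S+\tfrac12\big)\operatorname{arsinh}\frac{4S+2}\delta.$$
*In particular, for $S>1$ there is Néel order as soon as $\delta\ge(4S+2)/\sinh(S-1)$.*

*Proof of Theorem 3.1.* Let the bath be finite, and write $A_k=\sum_xv_xS^1_x$ with $\sum_xv_x^2=1$. Computing the double commutator gives
$$C(A_k,A_k)=-\sum_x\sum_{a=2,3}\Big(J(v_x-v_{x+1})^2\langle S^a_xS^a_{x+1}\rangle+v_x^2\sum_ig_i\langle S^a_xq^a_{x,i}\rangle\Big).$$
By rotation invariance, $\langle(S^a_x)^2\rangle=\frac13S(S+1)$, and so $|\langle S^a_xS^a_{x+1}\rangle|\le\frac13S(S+1)$. By (2.4), we also have the sum rule
$$\frac1{\beta L}\sum_{k,\nu}b(k,\nu)=\frac1L\sum_k\langle A_k^2\rangle=\frac{S(S+1)}3.\tag{3.1}$$
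Together with (2.7) and symmetry, it implies
$$-\sum_ig_i\langle S^a_xq^a_{x,i}\rangle=-\frac{\langle V\rangle}{3L}\le\frac\kappa3S(S+1).$$
Since $\sum_x(v_x-v_{x+1})^2\le4$, we conclude that $C(A_k,A_k)\le c$.

The terms with $k=0$ in (3.1) sum to $\frac13m^2_{L,\beta}$. Applying Proposition 2.6 and Lemma 2.7 to the others yields
$$m^2_{L,\beta}\ge S(S+1)-\frac3{\beta L}\sum_{k\ne0}\sum_\nu\frac1{\varepsilon(k)+D(\nu)+\nu^2/c}.$$
The finite baths of Section 2.1 satisfy $\kappa_j\le\kappa$, so they all admit the same $c$. The inequality therefore extends to general baths by dominated convergence. The claim now follows from (2.13). $\square$

*Proof of Corollary 3.2.* As $\kappa\le2J$, we may take $c=J(2S+1)^2$. By (2.14), the term subtracted in Theorem 3.1 equals
$$\frac3\pi\int_0^\infty\frac{d\nu}{\sqrt{B(\nu)(B(\nu)+4J)}},\qquad B(\nu)=D(\nu)+\frac{\nu^2}c.$$
For $\nu\le\delta J\le\omega_c$ we use $B(\nu)\ge\pi\alpha\nu$, and for larger $\nu$ we use $B(\nu)\ge\nu^2/c$. The integral is then at most
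$$\int_0^{\delta J}\frac{d\nu}{\sqrt{4\pi\alpha J\nu}}+\int_{\delta J}^\infty\frac{c\,d\nu}{\nu\sqrt{\nu^2+4Jc}}\le\frac1{\sqrt\pi}+\big(S+\tfrac12\big)\operatorname{arsinh}\frac{4S+2}\delta.$$
This proves the bound. If the inverse hyperbolic sine is at most $S-1$, it gives $m^2\ge\frac12(3S-1)$. $\square$

## 4. Application to the XY and Heisenberg Chains

We now turn to fixed spin, and in particular to $S=\frac12$. We state both results first and prove them in the subsections below.

The first concerns the spin-½ XY chain, which is equivalent to hard-core bosons at half filling. Here the strong response of the isolated chain to a field allows the bath to be arbitrarily weak.

**Theorem 4.1.** *Let $S=\frac12$, $\Delta=0$ and $n=2$. For every infrared effective bath,*
$$m^2\ge\frac1{70}\min\big\{(\kappa/J)^{1/3},2\big\}-\frac I{\kappa\sqrt J}.$$
*Hence there is long-range order for all sufficiently large $J$. For the Ohmic bath with any $0<\alpha\le1$, we have*
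$$m^2\ge\frac1{140}\Big(\frac{4\alpha\omega_c}J\Big)^{1/3}\qquad\text{whenever}\quad J\ge10^{10}\alpha^{-5}\omega_c.$$

*Remark 4.2.* In this regime $\kappa\ll J$, so the bath is a small perturbation of $H_S$. It nevertheless dominates at its own frequency scale, where the susceptibility of the chain is very large. For this reason the theorem also covers exponents $\frac32<s<2$, for which power counting predicts no order as the coupling tends to zero at fixed $J$ and cutoff, cf. [RMRW23]. We do not expect the constants or the power $\alpha^{-5}$ to be optimal.

The second result applies to all chains of Section 2.

**Theorem 4.3.** *In the planar and in the isotropic case, for every spin $S$ and every infrared effective bath,*
$$m^2\ge\frac{S^2}2-\frac{JS}{2\kappa}-\frac{nI}{2\kappa\sqrt J}.$$
*Hence the bath $\lambda\sigma$ produces long-range order for all sufficiently large $\lambda$. For the Ohmic bath,*
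$$m^2\ge\frac{S^2}2-\frac{JS}{8\alpha\omega_c}-\frac n{4\alpha}\operatorname{arsinh}\sqrt{\frac{\alpha\omega_c}J}.\tag{4.1}$$

For example, the model simulated in [WLA22] has $S=\frac12$, $n=3$ and $\omega_c=10J$. By (4.1), it has Néel order for all $\alpha\ge21$. For $1<s<2$, the theorem also establishes the ordered phase conjectured there for super-Ohmic baths. We do not prove that order is absent for $s\ge2$.

### 4.1. Proof of Theorem 4.3

We begin by evaluating the fluctuation term in the Ohmic case.

**Lemma 4.4.** *For the Ohmic bath, $F\le n\,\omega_c\operatorname{arsinh}\sqrt{\alpha\omega_c/J}$.*

*Proof.* For $0<\nu\le\omega_c$, we have $K(\nu)\le4\alpha\omega_c$ and $D(\nu)\ge\pi\alpha\nu$. For $\nu\ge\omega_c$, we have $K(\nu)\le4\alpha\omega_c^3/(3\nu^2)$ and $D(\nu)\ge\pi\alpha\omega_c$. With $y=\sqrt{\pi\alpha\omega_c/4J}$, integrating over the two ranges gives
$$F\le\frac n\pi\Big(\frac{8\omega_c}\pi\operatorname{arsinh}y+\frac{4\omega_c}{3\pi}\frac y{\sqrt{1+y^2}}\Big)\le\frac{28}{3\pi^2}\,n\,\omega_c\operatorname{arsinh}y.$$
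The claim follows, since $28<3\pi^2$ and $\pi<4$. $\square$

*Proof of Theorem 4.3.* For $\Delta=1$, Anderson's bound [And51], namely $\mathbf S_x\cdot(\mathbf S_{x-1}+\mathbf S_{x+1})\ge-S(2S+1)$, gives $e(0)\ge-JS(S+\frac12)$. For $\Delta=-1$, the operator $H_S$ is unitarily equivalent to the ferromagnet, whose energy density is $-JS^2$. Since $H_S$ is affine in $\Delta$, the bound $e(0)\ge-JS(S+\frac12)$ holds for all $0\le\Delta\le1$.

The Néel product state along the first axis shows that $e(h)\le-JS^2-hS$. Taking $h=\kappa S$, we obtain
$$\Gamma(\kappa)\ge\tfrac12\kappa S^2-\tfrac12JS.$$
Both inequalities now follow from Theorem 2.3, using (2.3) and Lemma 4.4 respectively. Under $\sigma\mapsto\lambda\sigma$, the quantities $\kappa$ and $I$ are multiplied by $\lambda$ and $\sqrt\lambda$. So the first lower bound tends to $S^2/2$ as $\lambda\to\infty$. $\square$

### 4.2. Proof of Theorem 4.1

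It remains to show that the isolated XY chain responds strongly to a weak field.

**Proposition 4.5.** *For $S=\frac12$ and $\Delta=0$,*
$$\Gamma(\kappa)\ge\frac\kappa{70}\min\big\{(\kappa/J)^{1/3},2\big\}.$$

Our trial states are quasi-free. They are variants of the ground states of the anisotropic XY chain [LSM61, McC68], modified to avoid a logarithmic loss in the energy.

We use two classical facts. The first is that $e(0)=-J/\pi$ [LSM61]. The second is the strong Szegő theorem [BS99]: if $\sum_lc_le^{ilk}$ is real-analytic and $c_0=0$, then the $r\times r$ Toeplitz determinants with symbol $\exp(\sum_lc_le^{ilk})$ converge to $\exp(\sum_{l\ge1}l\,c_lc_{-l})$ as $r\to\infty$.

*Proof.* Rotate the odd spins by $\pi$ about the third axis. Then $H_S=-J\sum_x(S^1_xS^1_{x+1}+S^2_xS^2_{x+1})$, and the field is uniform.

Let $\varrho$ be a translation-invariant state of the infinite chain, with energy density $e_\varrho$. If $\varrho$ is ergodic and $\mu=\varrho(S^1_0)$, then $e(\kappa\mu)\le e_\varrho-\kappa\mu^2$. Moreover, $\mu^2=\lim_NN^{-2}\varrho\big((\sum_{x=1}^NS^1_x)^2\big)$. Hence
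$$\Gamma(\kappa)\ge e(0)-e_\varrho+\frac\kappa2\lim_{N\to\infty}\frac1{N^2}\sum_{x,y=1}^N\varrho(S^1_xS^1_y).\tag{4.2}$$
By the ergodic decomposition [BR87, §4.3], (4.2) holds for all translation-invariant states.

Call a local spin operator *even* if it is invariant under the rotation of all spins by $\pi$ about the third axis. The Jordan–Wigner transformation identifies the even operators with the even polynomials in Majorana operators $\eta_x,\zeta_x$, see [LSM61, AM85]. Under this identification,
$$4S^1_xS^1_{x+1}=-i\eta_x\zeta_{x+1},\qquad4S^2_xS^2_{x+1}=-i\eta_{x+1}\zeta_x.$$

Let $\vartheta$ be a real-valued, odd, $2\pi$-periodic and real-analytic function, and put
$$G_r:=\int_{-\pi}^\pi e^{i\vartheta(2k)}e^{-irk}\,\frac{dk}{2\pi}.$$
Then $(G_{y-x})_{x,y\in\mathbb Z}$ is a real orthogonal matrix. There is therefore a quasi-free state with
$$\varrho(\eta_x\eta_y)=\varrho(\zeta_x\zeta_y)=\delta_{xy},\qquad\varrho(-i\eta_x\zeta_{y+1})=G_{y-x}.$$
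Extending it by zero on odd operators gives a translation-invariant state of the spin chain. Its energy density is $e_\varrho=-\frac J4(G_0+G_{-2})$, so that
$$e_\varrho-e(0)=\frac J2\int_{-\pi}^\pi\cos\frac p2\,\Big(1-\cos\big(\vartheta(p)+\tfrac p2\big)\Big)\frac{dp}{2\pi}.\tag{4.3}$$
By Wick's theorem,
$$4\varrho(S^1_0S^1_r)=\det(G_{y-x})_{0\le x,y<r}.\tag{4.4}$$

For $t\in(0,1]$, we now choose
$$\vartheta:=2\Theta_t-\Theta_{2t},\qquad\Theta_t(p):=-\operatorname{Im}\log\big(1+e^{-t+ip}\big)=\sum_{j\ge1}\frac{(-1)^j}je^{-jt}\sin(jp).$$

We first estimate the energy. For $|p|<\pi$ we have $\Theta_0(p)=-p/2$ and
$$|\partial_t^2\Theta_t(p)|\le\frac1{2\cosh t+2\cos p}\le\frac1{4\cos^2(p/2)}.$$
As $\vartheta(p)+\frac p2=-(\Theta_0-2\Theta_t+\Theta_{2t})(p)$ is a second difference, it follows that
$$\big|\vartheta(p)+\tfrac p2\big|\le\frac{t^2}{4\cos^2(p/2)}.$$
Put $v=\pi-|p|$, so that $v/\pi\le\cos\frac p2\le v/2$. In (4.3), we use $1-\cos x\le2$ for $v\le t$ and $1-\cos x\le x^2/2$ for $v>t$. This gives
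$$e_\varrho-e(0)\le\frac J{2\pi}\Big(\int_0^tv\,dv+\int_t^\infty\frac{\pi^3t^4}{32v^3}\,dv\Big)\le\frac{Jt^2}6.\tag{4.5}$$

Next we compute the order parameter. With $z=e^{-t}$, the non-zero Fourier coefficients of $i\vartheta(2k)$ are
$$c_{\pm2j}=\pm\frac{(-1)^j}{2j}\big(2z^j-z^{2j}\big),\qquad j\ge1.$$
By (4.4) and Szegő's theorem,
$$\lim_{r\to\infty}4\varrho(S^1_0S^1_r)=\exp\Big(-\frac12\sum_{j\ge1}\frac{(2z^j-z^{2j})^2}j\Big)=\Big(\frac{1-z^2}{1-z^3}\Big)^2\sqrt{1-z^4}\ge\frac25\sqrt t.\tag{4.6}$$
In the last step we used $(1-z^2)/(1-z^3)\ge\frac23$ and $1-z^4\ge(1-e^{-4})t$.

Inserting (4.5) and (4.6) into (4.2) yields
$$\Gamma(\kappa)\ge\frac{\kappa\sqrt t}{20}-\frac{Jt^2}6\qquad\text{for all }t\in(0,1].$$
If $\kappa\le8J$, the choice $t=(\kappa/8J)^{2/3}$ gives $\Gamma(\kappa)\ge(\frac1{40}-\frac1{96})\kappa(\kappa/J)^{1/3}$. Otherwise $t=1$ gives $\Gamma(\kappa)\ge(\frac1{20}-\frac1{48})\kappa$. These constants exceed $\frac1{70}$ and $\frac2{70}$, respectively. $\square$

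*Proof of Theorem 4.1.* The first inequality follows from Theorem 2.3, Proposition 4.5 and (2.3). For a fixed bath, its positive term is of order $J^{-1/3}$ as $J\to\infty$, and its negative term is of order $J^{-1/2}$. So there is long-range order for large $J$.

In the Ohmic case, set $x=\alpha\omega_c/J$. By assumption, $x\le10^{-10}\alpha^6\le1$. Using Lemma 4.4 in place of (2.3), we get
$$m^2\ge\frac{(4x)^{1/3}}{70}-\frac{\sqrt x}{2\alpha}.$$
The second term is at most half of the first if $x\le16\cdot70^{-6}\alpha^6$. This condition holds because $16\cdot70^{-6}>10^{-10}$. $\square$
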